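# Excess of small level spacings in the rectangular billiard with a point scatterer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the level spacing distribution $P(S)$ of a Dirichlet rectangle with a point scatterer, with no hypothesis on the unperturbed spectrum. The aspect ratio is averaged over an arbitrarily short interval. For every position with irrational relative coordinates and for every coupling, including the renormalized strong coupling, we prove that the fraction of spacings below $s$ is at least $c\,s^2\ln(1/s)$. For a random position the bound becomes $c\,s^2\ln^3(1/s)$. At a fixed self-adjoint extension it is $c\,s$ for every position, the center included. In each case the Wigner, GOE and semi-Poisson laws are excluded.

PACS: 05.45.Mt

---

A rectangle with a point scatterer is a standard model of spectral statistics between integrability and chaos. The first computations found level repulsion and a spacing distribution $P(S)$ close to the Wigner law [1,2]. Shigehara, Yoshinaga, Cheon and Mizusaki [3] traced this resemblance to a truncation of the Green's function. From numerical data for a central scatterer they concluded that $P(S)$ is never of Wigner type. Two regimes were later distinguished [4]. A fixed self-adjoint extension is weakly coupled at high energy, and strong coupling requires an extension parameter that follows the logarithm of the energy.

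Bogomolny, Gerland and Schmit [5] and Bogomolny, Giraud and Schmit [6] computed the strong coupling statistics by treating the unperturbed levels as a Poisson process. For Dirichlet walls and a generic position they found the behavior $S\ln^4S$ at small distances. The Poisson hypothesis is the Berry–Tabor conjecture, which is open for rectangles, although the pair correlation is known [7]. Rudnick and Ueberschär [8] proved that on a torus a fixed extension has the same spacing law as the Laplacian, if either exists; see also [9,10]. Unconditional results on small spacings are available for arithmetic tori in three dimensions [11]. We know of no earlier proof that excludes the Wigner law for the strongly coupled rectangle without a statistical hypothesis.

Here we give such a proof. We deform the rectangle and count avoided crossings, a viewpoint familiar from random matrix theory [12]. Cheon and Shigehara [13] observed that true crossings require a mode that vanishes at the scatterer. We show that interlacing forces the modes that almost vanish there to take part in many narrow avoided crossings, whatever the coupling.

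Take a rectangle with sides $e^{-t/2}$ and $e^{t/2}$, and a scatterer with relative coordinates $(a,b)\in(0,1)^2$. In units where the mean level density is one, the mode $\nu=(m,n)$, $m,n\ge1$, has energy and intensity at the scatterer

$$
E_\nu(t)=\frac\pi4\,(e^tm^2+e^{-t}n^2),\qquad w_\nu=4\sin^2(\pi ma)\sin^2(\pi nb). \tag{1}
$$

The perturbed levels solve [2,3,8]

$$
G(z,t)\equiv\sum_\nu w_\nu\Big\{\frac1{z-E_\nu}+\frac{E_\nu}{E_\nu^2+1}\Big\}=\gamma , \tag{2}
$$

where the real number $\gamma$ is the inverse strength of the scatterer. As in [3], we discard the modes with $w_\nu=0$. The remaining ones are called *coupled*, and their energies are written $e_1\le e_2\le\cdots$. Since $G$ falls from $+\infty$ to $-\infty$ between consecutive poles, there is one root $\lambda_j$ in $(e_j,e_{j+1})$. If $e_j=e_{j+1}$, the level $\lambda_j$ is their common value. Put $S_j=\lambda_{j+1}-\lambda_j$.

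Fix a compact interval $I$ of positive length. For an integer $X\to\infty$ define

$$
F_X(s;t)=\frac1X\,\#\{j:\ X\le\lambda_j\le2X,\ S_j\le s\},\qquad F_X(s)=\frac1{|I|}\int_IF_X(s;t)\,dt. \tag{3}
$$

We let $\gamma=\gamma_X$ be an arbitrary real sequence. Strong coupling is the case $\gamma_X=\ln X+O(1)$. For irrational $a$ and $b$, Eq. (3) is asymptotically the cumulative spacing distribution. In general the coupled modes have density at least $1/4$, so unfolding changes only constants.

Let $W(\xi)$ be the density of the modes with $0<\sqrt{w_\nu}\le\xi$. It exists because each of $ma$ and $nb$ is periodic or equidistributed modulo one. For every $a$, the integers $m$ with $0<|\sin\pi ma|\le\eta$ have density at most $\eta$. Hence

$$
W(\xi)\le\sqrt{2\xi}\quad\text{for every position.} \tag{4}
$$

For irrational $a$ and $b$, the two absolute sines are independent with density $2/(\pi\sqrt{1-x^2})$, and so $W(\xi)\sim(2/\pi^2)\,\xi\ln(1/\xi)$ as $\xi\to0$.

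Our results are the following.

**Theorem 1.** *There is an absolute constant $c>0$ such that, for every $I$, every position, every sequence $\gamma_X$ and $0<s\le1$,*

$$
\liminf_{X\to\infty}F_X(s)\ge c\,s\,W(cs). \tag{5}
$$

*For irrational $a$ and $b$ and small $s$, this is at least an absolute positive constant times $s^2\ln(1/s)$.*

**Theorem 2.** *If $|\gamma_X-\ln X|\to\infty$, then $\liminf F_X(s)\ge cs$ for every $I$, every position and $0<s\le1$.*

**Theorem 3.** *Let $\bar F_X$ be the average of $F_X$ over $(a,b)\in(0,1)^2$, with $\gamma_X$ arbitrary but independent of the position. Every sequence $X\to\infty$ has a subsequence along which, for some $c'>0$ and all small $s$,*

$$
\liminf\bar F_X(s)\ge c's^2\ln^3(1/s). \tag{6}
$$

The Wigner, GOE and semi-Poisson laws all have $P(S)=O(S)$, so their cumulative distributions are $O(s^2)$. No such law can be a limit point in Theorems 2 and 3, or in Theorem 1 with $a$ and $b$ irrational. Theorem 2 includes the setting of [3], a central scatterer with fixed $\gamma$.

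There is also a consequence for individual rectangles. Since $F_X(s;t)$ is bounded, Fatou's lemma shows that the mean of $\limsup_XF_X(s;t)$ over every interval obeys the bounds of Theorems 1 and 2. By Lebesgue's differentiation theorem, this upper limit itself obeys them for almost every $t$ and all rational $s$. Thus, *for an irrational position at any coupling, or for any position at a fixed extension, the spacing distribution of almost every rectangle does not converge to a law with $P(S)=O(S)$.*

We prepare the proofs with three facts. The first bounds the speed of the levels. Near a value $t_0$ we use the local time $\tau=X(t-t_0)$. Write $dE_\nu/dt=v_\nu E_\nu$, so that $|v_\nu|<1$. Unperturbed levels below $3X$ then have speed at most $3$ in $\tau$. By Eq. (1), two of them cross at most once.

**(A)** *Each $\lambda_j$ is continuous in $t$. For large $X$, the perturbed levels within a bounded distance of $[X,2X]$ have speed at most $7$ in $\tau$. This is uniform on compact sets of positions.*

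Where $e_j<e_{j+1}$, the root is smooth and $d\lambda_j/dt=-\partial_tG/\partial_zG$. At the isolated values of $t$ where $e_j=e_{j+1}$, continuity follows from interlacing. We have

$$
\partial_tG=\sum_\nu w_\nu v_\nu E_\nu\Big\{\frac1{(z-E_\nu)^2}-\frac{E_\nu^2-1}{(E_\nu^2+1)^2}\Big\}.
$$

The terms with $E_\nu>2z$ are $O(z/E_\nu^2)$ and sum to $O(1)$. Estimating the two parts of the other terms separately gives

$$
|\partial_tG|\le2z\,|\partial_zG|+O(\ln z). \tag{7}
$$

This holds for any weights in $[0,4]$. Next, $\sum_{m\le x}2\sin^2\pi ma=x+O(1)$, and likewise for $b$. Partial summation yields

$$
\sum_{E_\nu\le E}w_\nu=E+O(\sqrt E). \tag{8}
$$

An interval $[z,z+C\sqrt z]$ with $C$ large therefore carries weight at least $\sqrt z$, and $|\partial_zG|\ge C^{-2}z^{-1/2}$. It follows that $|d\lambda_j/dt|\le3\lambda_j$ at high energy, which proves (A).

The second fact bounds the gap at an avoided crossing. Let $G_\nu$ be $G$ with the coupled mode $\nu$ deleted. Denote its poles by $e'_k$ and its levels, defined as above, by $\mu_k$. These are also continuous in $t$.

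**(B)** *Suppose that $E_\nu=\mu_k$ and that $|\partial_zG_\nu|\ge D$ for $|z-E_\nu|\le h$, where $0<h\le1$ and $Dh^2\ge4w_\nu$. Then $\lambda_k$ and $\lambda_{k+1}$ lie within $h$ of $E_\nu$.*

If $e'_k=e'_{k+1}$, both levels equal $E_\nu$. Otherwise $G_\nu(E_\nu)=\gamma$ and $E_\nu=e_{k+1}$. If $G_\nu$ has a pole in $(E_\nu,E_\nu+h]$, then $\lambda_{k+1}$ lies below that pole. If it has none, then

$$
G(E_\nu+h)\le\gamma-Dh+\frac{w_\nu}h+\frac{w_\nu}2<\gamma ,
$$

and again $\lambda_{k+1}<E_\nu+h$. On the left, either there is a pole within distance $h$, or $G(E_\nu-h)\ge\gamma+Dh-w_\nu/h>\gamma$. This proves (B).

The third fact is an elementary averaged form of the Poisson pair correlation [7]. Choose $(E,t)$ uniformly in $[X,2X]\times I$. Let $\mathcal A$ be a class of modes defined by an interval of values of $w_\nu$, with density $d$. Let $0\le f\le1$ be continuous with compact support in $(-1,1)$, and put $\bar f=(2/\pi)\int_0^{\pi/2}f(\cos2\varphi)\,d\varphi$.

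**(C)** *For fixed $L$, the sum of $f(v_\nu)$ over the modes of $\mathcal A$ with $E<E_\nu\le E+L$ has mean $M+o(1)$ and variance at most $M+o(1)$, where $M=dL\bar f$.*

With $v=\cos2\varphi$, the area element of the $(m,n)$ plane is $(2/\pi)\,dE\,d\varphi$. The class $\mathcal A$ is equidistributed in this plane on the scale $\sqrt X$. This gives the mean, also when $f\equiv1$. The diagonal part of the second moment is at most the mean. The rest is at most

$$
\frac1{X|I|}\sum_{\nu\ne\nu'}\int_If(v_\nu)f(v_{\nu'})\,\big(L-|E_\nu-E_{\nu'}|\big)_+\,\mathbf 1[X\le E_\nu\le2X+L]\,dt, \tag{9}
$$

where both modes belong to $\mathcal A$.

All four quantum numbers in Eq. (9) are of order $\sqrt X$. Put $p=m^2-m'^2$ and $p'=n'^2-n^2$. Each is either zero or at least of order $\sqrt X$ in modulus. For a contributing pair they therefore have the same sign and comparable size. The derivative of $E_\nu-E_{\nu'}$ is then of order $|p|$, and the integral is $O(L^2/|p|)$. There are $O(P)$ pairs $(m,m')$ with $0<|p|\le P$, and the same holds for $p'$. Summing over dyadic $P$, we see that the terms with $|p|\le\epsilon X$ contribute $O(\epsilon L^2)$.

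For $|p|>\epsilon X$, the integral is concentrated within $O(L/\epsilon X)$ of the crossing time. We may replace $(L-|\cdot|)_+$ by $L^2\delta(\cdot)$, with total error $o(1)$. What remains is a Riemann sum in $(\nu,\nu')/\sqrt X$. Its limit is at most

$$
\frac{d^2L^2}{X|I|}\int_Idt\iint d\nu\,d\nu'\,f(v_\nu)f(v_{\nu'})\,\delta(E_\nu-E_{\nu'})\,\mathbf 1[X\le E_\nu\le2X]=M^2 .
$$

Letting $\epsilon\to0$ proves (C).

We use (C) to trap many levels between two converging modes. Let $\mathcal A$ be a class of coupled modes with density $d>0$, and put $T=C_0/d$. Call a coupled mode *light* if $w_\nu\le\kappa$, and *heavy* otherwise. Call $(E,t_0)$ *good* if the following hold at $t_0$:

1. $(E,E+T]$ contains a mode $\nu_0\in\mathcal A$ with $v>1/2$.
2. $(E+2T,E+3T]$ contains a mode $\nu_1\in\mathcal A$ with $v<-1/2$.
3. $(E+T,E+2T]$ contains at least $T/64$ coupled modes with $|v|<1/4$.
4. $(E-15T,E+15T]$ contains at most $T/1000$ light modes.
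5. $\sum_\nu(1+|E_\nu-E|)^{-3/2}\le200$.

For conditions 1 and 2, apply (C) with fixed functions $f$ supported in the stated ranges and with $\bar f\ge1/4$. We take the velocities of $\nu_0$ and $\nu_1$ in these supports. For condition 3 we can take $\bar f\ge1/8$. By Chebyshev's inequality, each of these three conditions fails with probability at most $128/C_0+o(1)$. By Markov's inequality and Eq. (4), condition 4 fails with probability $O(\kappa^{1/4})+o(1)$. The sum in condition 5 has mean at most $12+o(1)$.

We can therefore fix absolute constants $C_0\ge2500$ and $\kappa>0$ such that *at least half of all points $(E,t_0)$ are good* when $X$ is large. Starting from a good point, $\nu_0$ and $\nu_1$ cross at a time $\tau<4T$, and they stay in $(E,E+3T]$ until just after that time.

We now prove Theorem 1. Set

$$
V=4000,\qquad D=\frac{\kappa}{(6V+1)^2},\qquad h=\frac s4,\qquad \xi=\frac{h\sqrt D}2 .
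$$

Take $\mathcal A=\{0<\sqrt{w_\nu}\le\xi\}$. We may assume that $d=W(\xi)>0$.

Start from a good point, and choose $\tau_1\le4T$ just after the crossing of $\nu_0$ and $\nu_1$. Let $r_i(\tau)$ be the number of coupled modes strictly below $E_{\nu_i}(\tau)$. The difference $r_1-r_0$ is at least $T/64$ at $\tau=0$ and is negative at $\tau_1$. So either $r_0$ increases by at least $T/128$, or $r_1$ decreases by that amount. We treat the first case. The second is the same with the inequalities reversed.

Delete the mode $\nu=\nu_0$, and let $q(\tau)$ be the number of levels $\mu_k$ strictly below $E_\nu$. By interlacing, $q$ equals $r_0$ or $r_0-1$. Hence at least $T/128-1$ integers $k$ satisfy $q(0)<k\le q(\tau_1)$.

Divide $[0,\tau_1]$ into at most $T/1000+1$ closed slots of length at most $V$. For each of these $k$ there is a slot $[\sigma,\sigma']$ with $q(\sigma)<k\le q(\sigma')$. By continuity, $\mu_k=E_\nu$ at some time in that slot.

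Consider a slot in which no other heavy mode meets $E_\nu$. There $q$ increases by at most one plus the number of light modes that pass below $E_\nu$. Each light mode does so at most once, and it must start in the interval of condition 4. All such slots together therefore account for at most $T/500+1$ values of $k$. Since $T\ge2500$, at least $T/200$ values remain.

For each remaining $k$, a heavy mode lies within $6V$ of $E_\nu$ at the time when $\mu_k=E_\nu$. Its term alone gives $|\partial_zG_\nu|\ge D$ for $|z-E_\nu|\le1$. By (B), $S_k\le s/2$ at that time. By (A), $S_k\le s$ during a time interval of length $s/14$. The indices $k$ are distinct, so every good point satisfies

$$
\int_{-T}^{5T}\#\{k:\ E-T\le\lambda_k\le E+4T,\ S_k\le s\}\,d\tau\ \ge\ \frac T{200}\cdot\frac s{14}. \tag{10}
$$

The mean of the left side over all $(E,t_0)$ is at most $30T^2(F_X(s)+o(1))$. The error comes from the $O(\sqrt X)$ levels near the ends of $[X,2X]$ and from times within $O(T/X)$ of the ends of $I$. Since half of the points are good, $\liminf F_X(s)$ is at least an absolute constant times $s/T=sW(\xi)/C_0$. This proves Theorem 1.

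For Theorem 2, take $\mathcal A$ to be all coupled modes, so that $T\le4C_0$. When $\nu_0$ and $\nu_1$ cross, an unperturbed spacing vanishes. It stays below $s/2$ for a time $s/6$. The averaging used for Eq. (10) shows that, in the mean over $t$, at least $csX$ unperturbed spacings in $[X,2X]$ are at most $s/2$.

It remains to show that the perturbed levels approach the unperturbed ones. This is the effect established in [8] for a fixed extension on the torus, and we give a short proof for our setting. The function $\theta(z)=-\pi^{-1}\arg(G(z)-\gamma)$ is harmonic in the upper half plane and lies between $0$ and $1$. Its boundary value is $0$ on $(e_j,\lambda_j)$ and $1$ on $(\lambda_j,e_{j+1})$.

Equation (8) and partial summation give $G(X+iX)=\ln X+O(1)$, uniformly in $t$. Hence $\theta(X+iX)$ is $o(1)$ or $1-o(1)$. The Poisson kernel at $X+iX$ is of order $1/X$ on $[X/2,3X]$. Therefore one of $\sum(e_{j+1}-\lambda_j)$ and $\sum(\lambda_j-e_j)$, taken over our window, is $o(X)$. All but $o(X)$ spacings thus differ from the corresponding unperturbed ones by less than $s/2$. This proves Theorem 2.

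We turn to Theorem 3. The two further logarithms come from crossings at which both modes are weak. We first select a family of crossings that does not depend on the position.

Almost surely all modes are coupled. Take $\mathcal A$ to be all modes, so that $T=C_0$, and drop condition 4. Each good point gives a crossing of $\nu_0=(m_0,n_0)$ and $\nu_1=(m_1,n_1)$ at some $(E_*,t_*)$. Choose a maximal family of these crossings in which any two differ by more than $10$ in $E_*$ or in $Xt_*$. In these coordinates every good point lies within a bounded distance of a member. So the family has at least $c|I|X^2$ members, even after we remove the $O(X)$ members near the boundary of the window.

For a crossing in the family, put $d_\nu=E_*-E_\nu(t_*)$ for $\nu\ne\nu_0,\nu_1$. Condition 3 provides a mode $\nu_2=(m_2,n_2)$ with $|v|\le1/4+o(1)$ and $|d_{\nu_2}|\le14T$. Pass to a subsequence along which the distribution of $\min_\nu|d_\nu|$ over the family converges.

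Suppose first that the limit has an atom at zero. For every $s$, a fixed positive fraction of the crossings then has a third level within $s/2$. These three levels stay in an interval of length $s$ for a time $s/6$, and they enclose a perturbed spacing. Hence $\liminf\bar F_X(s)\ge c's$, which is stronger than Eq. (6).

Otherwise there is $\delta_0>0$ such that half of the crossings have all $|d_\nu|\ge\delta_0$. We keep only these. The terms in condition 5 change by bounded factors between $(E,t_0)$ and the crossing, so

$$
\sum_{\nu\ne\nu_0,\nu_1}|d_\nu|^{-3/2}\le K. \tag{11}
$$

From now on constants may depend on $\delta_0$ and $I$, but not on $s$.

Let $R(z,\tau)$ be $G-\gamma$ with both $\nu_0$ and $\nu_1$ deleted, where $\tau$ is now measured from $t_*$. Put $R_*=R(E_*,0)$, which is a function of $(a,b)$. By Eqs. (7) and (11), both derivatives of $R$ are bounded in a fixed neighborhood of the crossing. Write $E_i,w_i$ for $E_{\nu_i},w_{\nu_i}$, and set $g=1/(800T)$. Suppose that

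$$
|R_*|\ge g,\qquad 16w_0\le w_1\le\kappa_1,\qquad \sqrt{w_0w_1}\le gs/64, \tag{12}
$$

where $\kappa_1$ is a sufficiently small constant. Along the level $E_0$ we have

$$
G_{\nu_0}(E_0)-\gamma=\frac{w_1}{E_0-E_1}+R(E_0,\tau)+O(1/X).
$$

Move away from the crossing on the side where the first term and $R_*$ have opposite signs, until $|E_0-E_1|=4w_1/g$. The modulus of the first term falls from infinity to $g/4$, while $R$ changes by at most $g/4$. So the expression vanishes at some intermediate time.

At that time put $h=16\sqrt{w_0w_1}/g$, which is at most $4w_1/g$. For $|z-E_0|\le h$, the pole at $E_1$ gives $|\partial_zG_{\nu_0}|\ge g^2/(64w_1)$. Fact (B) now yields a spacing of at most $2h\le s/2$. By (A), which holds outside a set of positions of measure $o(1)$, this spacing stays below $s$ for a time $s/14$. All of this happens within unit distance of the crossing, so different members of the family give disjoint contributions.

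It thus suffices to show that Eq. (12) has probability at least $c's\ln^3(1/s)$, for all but $o(X^2)$ crossings. The difficulty is that making $w_0$ and $w_1$ small might also make $R_*$ small. We exclude this with an arithmetic fact. Let $\mathcal N$ be the set of vectors $(\pm m,\pm n)$, where $(m,n)\ne\nu_0,\nu_1$ is a mode with $|d_\nu|\le L$.

**(D)** *Fix $L$ and integers $k_0,k_1,l_0,l_1$, not all zero. Put $u=(k_0m_0+k_1m_1,\ l_0n_0+l_1n_1)$. For all but $o(X^2)$ crossings, no two elements of $\mathcal N$ differ by $u$, and the vectors $u$ and $u+(\pm m_2,\pm n_2)$ have length at least $X^{1/4}$.*

The vector $y=(m_0,n_0,m_1,n_1)/\sqrt X$ lies in a compact part of the connected region $m_0>m_1>0$, $n_1>n_0>0$. Since

$$
e^{2t_*}=\frac{n_1^2-n_0^2}{m_0^2-m_1^2},
$$

both $t_*$ and $E_*/X$ are analytic functions of $y$. A nonzero analytic function vanishes on a null set, so a small neighborhood of its zeros contains an arbitrarily small fraction of the crossings. We discard such neighborhoods freely.

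Let $Q$ be the quadratic form in Eq. (1) at $t_*$, and let $B$ be its bilinear form. Suppose that real linear forms $\ell(m_0,m_1)$ and $\ell'(n_0,n_1)$ satisfy $Q(\ell,\ell')=E_*$ on an open set. Then

$$
\frac{\ell^2-m_0^2}{m_1^2-m_0^2}=\frac{\ell'^2-n_0^2}{n_1^2-n_0^2}.
$$

Both sides must equal a constant $\beta$. The form $(1-\beta)m_0^2+\beta m_1^2$ is a square only for $\beta=0$ or $1$. Hence

$$
(\ell,\ell')=(\pm m_i,\pm n_i)\quad\text{with } i=0\text{ or }1. \tag{13}
$$

The bound on $|u|$ is immediate. If $|u+(\pm m_2,\pm n_2)|<X^{1/4}$, then $Q(u)-E_*=o(X)$. This happens for only $o(X^2)$ crossings unless $u$ has the form (13). In that case it is impossible, because the velocity of $\nu_2$ is separated from those of $\nu_0$ and $\nu_1$.

Now let $x$ and $x+u$ belong to $\mathcal N$, and put $\zeta=x+u/2$. Then

$$
B(\zeta,u)=O(L),\qquad Q(\zeta)=E_*-Q(u)/4+O(L). \tag{14}
$$

If $E_*-Q(u)/4$ vanishes identically, then $u/2$ has the form (13), and $\zeta$ is one of finitely many nonzero integer vectors. For each of them, $B(\zeta,u)/\sqrt X$ is a nonzero analytic function of $y$, because $e^{2t_*}m_i/n_i$ is not constant. So Eq. (14) holds for only $o(X^2)$ crossings.

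Otherwise we stay away from the zeros of $E_*-Q(u)/4$ and of $u$. Where $E_*-Q(u)/4$ is negative, there is no solution. Where it is positive, Eq. (14) gives

$$
x=\sqrt X\,\Psi(y)+o(1).
$$

Here $\sqrt X\,\Psi$ is one of the two intersection points of the ellipses $Q(x)=E_*$ and $Q(x+u)=E_*$. We cover the remaining values of $y$ by finitely many balls on which $\Psi$ is analytic.

If $\Psi$ is not affine on a ball, then one component has a second derivative, in some integer direction, that is not identically zero. Away from its zeros, that component of $\sqrt X\,\Psi$ has second derivative of order $X^{-1/2}$ along lattice lines of length $O(\sqrt X)$. Van der Corput's estimate [14] bounds $\sum e^{2\pi i\psi(j)}$ over $H$ consecutive integers by $O(H\Lambda^{1/2}+\Lambda^{-1/2})$ when $|\psi''|$ is of order $\Lambda$. For each fixed nonzero multiple of our component this is $O(X^{1/4})$ per line. By Weyl's criterion the component is equidistributed modulo one. It is therefore within $o(1)$ of an integer for only $o(X^2)$ crossings.

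Suppose finally that $\Psi$ is affine on a ball. Scaling $(m_0,m_1)$ scales its first component and leaves the second unchanged. The reverse holds for $(n_0,n_1)$. So the components are linear forms $\ell(m_0,m_1)$ and $\ell'(n_0,n_1)$, and Eq. (13) applies. The integer vector $x$ then equals $(\pm m_i,\pm n_i)$, which is not in $\mathcal N$. This proves (D).

We can now estimate the probability of Eq. (12). By (D) and Weyl's criterion, the four phases $(m_0a,m_1a,n_0b,n_1b)$ become uniformly distributed modulo one, for all but $o(X^2)$ crossings. Let $\mathcal B$ be the event that

$$
|\sin\pi m_0a|,\quad|\sin\pi n_0b|,\quad|\sin\pi m_1a|,\quad|\sin\pi n_1b|
$$

lie in $(2^{-i_1-1},2^{-i_1}],\dots,(2^{-i_4-1},2^{-i_4}]$, respectively. We claim that, for all but $o(X^2)$ crossings,

$$
\operatorname{Prob}\big(\mathcal B,\ |R_*|\ge g\big)\ge c_2\operatorname{Prob}(\mathcal B)-o(1), \tag{15}
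$$

with $c_2>0$ independent of the fixed integers $i_1,\dots,i_4\ge0$.

Replace the indicator of $\mathcal B$ by its Fejér mean of degree $J$ in the four phases, and normalize it. This gives a probability density in $(a,b)$ under which $a$ and $b$ are independent. Denote its average by $\langle\cdot\rangle$. Besides the constant term $1$, the density has $O(J^4)$ frequencies $u$ of the kind in (D), each with a coefficient of modulus at most one.

Since $w_\nu=(1-\cos2\pi ma)(1-\cos2\pi nb)$, the function $R_*$ is the sum of a function of $a$, a function of $b$, and

$$
Z=\sum_{\nu\ne\nu_0,\nu_1}\Big\{\frac1{d_\nu}+\frac{E_\nu}{E_\nu^2+1}\Big\}\cos2\pi ma\,\cos2\pi nb .
$$

Write $Z=Z_1+Z_2$ according to the two terms in braces. Take $L\ge14T$ large in terms of $J$, and then let $X\to\infty$.

By Eq. (11), the Fourier coefficients of $Z_1$ have bounded $\ell^2$ norm, and those outside $\mathcal N$ have norm $O(L^{-1/4})$. By (D) and the Cauchy–Schwarz inequality, each $u\neq0$ contributes $O(L^{-1/4})$ to $\langle Z_1^2\rangle$. The coefficient of $Z_2$ at $x$ is $O(|x|^{-2})$, so each $u\neq0$ contributes $o(1)$ to $\langle Z_2^2\rangle$. Thus $\langle Z^2\rangle\le K_1$, with $K_1$ independent of $\mathcal B$ and $J$.

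Let $\phi=\cos2\pi m_2a\,\cos2\pi n_2b$. The constant term of the density contributes $1/(4d_{\nu_2})+o(1)$ to $\langle Z\phi\rangle$. By (D), each other frequency contributes $O(1/L)+o(1)$. Hence

$$
|\langle Z\phi\rangle|\ge\frac1{100T}=8g .
$$

We also have $\langle\cos2\pi m_2a\rangle=0$. Indeed, a relation $m_2=k_0m_0+k_1m_1$ would make $(m_2,n_2)$ and $(-m_2,n_2)$ differ by a vector excluded by (D). In the same way $\langle\cos2\pi n_2b\rangle=0$.

Take an independent copy $(a',b')$ and form

$$
\Delta=R_*(a,b)-R_*(a',b)-R_*(a,b')+R_*(a',b').
$$

Only $Z$ contributes to $\Delta$; in particular, $\gamma$ cancels. We obtain $\langle\Delta\,\phi(a,b)\rangle=\langle Z\phi\rangle$ and $\langle\Delta^2\rangle\le16K_1$. So $\langle|\Delta|\rangle\ge8g$, and by the Cauchy–Schwarz inequality $|\Delta|\ge4g$ with probability at least $g^2/K_1$. The four terms of $\Delta$ have the same distribution. Therefore $|R_*|\ge g$ with probability at least $g^2/(4K_1)$. Since the Fejér means converge in $L^1$ on the four-torus, taking $J$ large proves Eq. (15) with $c_2=g^2/(8K_1)$.

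Finally, let $N$ be the least integer with $2^{-N}\le gs/256$. Consider all quadruples with

$$
i_1+i_2+i_3+i_4=N,\qquad N/4\le i_3+i_4\le N/3 .
$$

Their number is of order $N^3$. The corresponding events $\mathcal B$ are disjoint, and each has limiting probability at least $\pi^{-4}2^{-N}$. For small $s$, each implies the conditions on $w_0$ and $w_1$ in Eq. (12). By Eq. (15), the probability of Eq. (12) is at least $c's\ln^3(1/s)$. Multiplying by the duration $s/14$ and summing over the family of crossings proves Theorem 3.

These results have limits. They are lower bounds averaged over the aspect ratio, and they give neither the existence of a limiting $P(S)$ nor its tail. Equation (5) is empty at the center, so the central scatterer at renormalized strong coupling is not covered. Equation (6) has one logarithm fewer than the prediction of [5]. Heuristically, the last logarithm comes from a third level near the crossing, which makes $|R_*|$ large. A proof would need information on three-level clusters that we have not obtained.

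To summarize, the numerical conclusion of [3], that $P(S)$ does not approach the Wigner law, holds for almost every rectangle at a fixed extension and any position. For positions with irrational coordinates it holds at every coupling, including strong coupling. There, modes with a nodal line near the scatterer force a logarithmic excess of small spacings, and the proof does not use the Berry–Tabor conjecture.

**References**

[1] P. Šeba, Phys. Rev. Lett. **64**, 1855 (1990).

[2] P. Šeba and K. Życzkowski, Phys. Rev. A **44**, 3457 (1991).

[3] T. Shigehara, N. Yoshinaga, T. Cheon and T. Mizusaki, *Level spacing distribution of pseudointegrable billiard*, arXiv:chao-dyn/9512008.

[4] T. Shigehara, Phys. Rev. E **50**, 4357 (1994).

[5] E. Bogomolny, U. Gerland and C. Schmit, Phys. Rev. E **63**, 036206 (2001).

[6] E. Bogomolny, O. Giraud and C. Schmit, Phys. Rev. E **65**, 056214 (2002).

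[7] A. Eskin, G. Margulis and S. Mozes, Ann. of Math. **161**, 679 (2005). For averaging over the shape, see P. Sarnak, CMS Conf. Proc. **21**, 181 (1997).

[8] Z. Rudnick and H. Ueberschär, Ann. Henri Poincaré **15**, 1 (2014).

[9] T. Tudorovskiy, U. Kuhl and H.-J. Stöckmann, *Singular statistics revised*, arXiv:0910.3079.

[10] H. Ueberschär, *Quantum chaos for point scatterers on flat tori*, arXiv:1212.1086.

[11] P. Kurlberg, arXiv:1805.02428; C. Lutsko, arXiv:2610.10031.

[12] M. Wilkinson, J. Phys. A **22**, 2795 (1989); J. Zakrzewski and M. Kuś, Phys. Rev. Lett. **67**, 2749 (1991).

[13] T. Cheon and T. Shigehara, *Geometric phase in quantum billiards with a pointlike scatterer*, arXiv:hep-th/9512164.

[14] S. W. Graham and G. Kolesnik, *Van der Corput's Method of Exponential Sums* (Cambridge University Press, 1991), Theorem 2.2.
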